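\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\widehat{b_\lambda^n}}

\begin{document}

\title[Blaschke products with zeros on a radius]{On the Fourier coefficients of Blaschke products with zeros on a radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borichev, Fouchet and Zarouf found the asymptotics of the $k^{\rm th}$ Fourier coefficient of $b_\lambda^n$, where $b_\lambda$ is a fixed Blaschke factor and $n\to\infty$, in eight regions of $k$. We prove a single Airy-type formula for every $k\ge1$ and every finite Blaschke product whose zeros lie on a radius. The constant in the remainder is absolute, and the formula extends to an expansion of any order. For $b_\lambda^n$ with $\lambda$ fixed we obtain the relative error $O(1/(n+k))$ in all eight regions at once, and this order is attained. We also determine the asymptotics when $n+k\to\infty$ and $\lambda$ varies arbitrarily in $(0,1)$. As applications, we treat infinite Blaschke products with zeros on a radius, and we find the exact asymptotics of the $\ell^p$ norms of the coefficients of $b_\lambda^n$ for $0<p\le\infty$, under the sole condition $n\lambda(1-\lambda)\to\infty$.
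\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
We write $b_\lambda(z)=(z-\lambda)/(1-\bar\lambda z)$ for $|\lambda|<1$, and $\widehat f(k)$ for the $k^{\rm th}$ Taylor coefficient of $f$. Up to a rotation and a monomial factor, a finite Blaschke product with zeros on a radius has the form
\begin{equation}\label{B}
B=\prod_{j=1}^nb_{\lambda_j},\qquad 0<\lambda_j<1,\qquad \lambda:=\max_j\lambda_j .
\end{equation}
The constants $c>0$ and those implied by $O$, $\lesssim$, $\asymp$ are absolute unless a dependence is indicated. For $X>0$ the Airy function satisfies \cite[Chapter 11]{Olv}
\begin{align}
\Ai(X)&=\frac{e^{-\frac23X^{3/2}}}{2\sqrt\pi X^{1/4}}\Bigl(1-\frac5{48}X^{-3/2}+O(X^{-3})\Bigr),\label{Ai+}\\
\Ai(-X)&=\frac1{\sqrt\pi X^{1/4}}\Bigl(\cos\bigl(\tfrac23X^{3/2}-\tfrac\pi4\bigr)+O(X^{-3/2})\Bigr).\label{Ai-}
\end{align}
Errors will be measured against the envelope
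\[
E(Z)=(1+|Z|)^{-1/4}\exp\bigl(-\tfrac23\max(Z,0)^{3/2}\bigr).
\]
Thus $|\Ai|\lesssim E$ on $\mathbb R$ and $\Ai\asymp E$ on $[0,\infty)$.

\subsection{Motivations}
The $\ell^p$ norms of $\bn$ control composition with disc automorphisms on spaces of Taylor series; see Kahane \cite{Kah} and Blyudze--Shimorin \cite{BlSh}. Pointwise information on these coefficients is used to construct strongly annular functions \cite{BFZ1} and crystalline measures \cite{SZ3}, and in Sch\"affer's problem on inverse matrices \cite{BFZ2}. One would like to have it with a remainder, and without freezing the zeros.

\subsection{Known results}
\begin{enumerate}
\item Fix $\lambda$ and put $\alpha_0=(1-\lambda)/(1+\lambda)$. Borichev, Fouchet and Zarouf \cite[Theorems 1 and 2]{BFZ1} found the leading term of $\bn(k)$ as $n\to\infty$ in eight regions. It is exponentially small in Regions I--III and VII--VIII, of Airy type in Regions IV and VI (near $\alpha_0n$ and $n/\alpha_0$), and oscillatory in Region V. They estimate the remainder when $k/n$ stays in a compact subset of $(\alpha_0,1/\alpha_0)$. The formulas are restated with $o(1)$ errors in \cite[Appendix 2]{SZ3}.
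\item The numbers $\bn(k)$ can be expressed through Jacobi or Meixner polynomials. Szehr and Zarouf \cite{SZ2} study the Jacobi polynomials in question when $\lambda$ and the limit of $k/n$ are fixed. Dunster \cite{Dun} gives approximations with error bounds for Jacobi polynomials with a growing parameter, and Wang and Wong \cite{WW} give global asymptotics of Meixner polynomials with fixed parameters. These results rely on special-function structure, which is not available for a general product \eqref{B}.
\item For powers of a fixed finite Blaschke product, the order of the largest coefficient is found in \cite{BFZ2}. Upper bounds for zeros in compact subsets of the disc appear in \cite{BBCCZ,CEZ}.
\item For fixed $\lambda$ and $1\le p\le\infty$, the order of $\|\bn\|_p$ is found in \cite{SZ1}. The exact constant for $p=1$ is due to Girard \cite{Gir}. The constants for other $p$ are deferred to future work in \cite{BFZ1}, and we have not found them in the literature.
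\end{enumerate}

\subsection{Goals of the paper}
We remove from the theorems of \cite{BFZ1} the assumptions that the zeros coincide and that they are fixed. We also replace the eight regions by one formula with a sharp remainder.

Locally we use the cubic substitution of Chester, Friedman and Ursell \cite{CFU}, as does \cite{BFZ1}. The uniformity comes from the fact that $zB'(z)/B(z)$ is a sum of simple fractions in $(z+1/z)/2$ whose residues have one sign. Because of this, a single explicit contour is a path of descent for all the factors of $B$ simultaneously.

\subsection{Outline of the paper}
The asymptotic formulas are stated in Section~\ref{S2} and proved in Section~\ref{S3}. Section~\ref{S4} applies them to $\ell^p$ norms.

\section{Asymptotic formulas for $\widehat B(k)$}\label{S2}

\subsection{Arbitrary zeros on a radius}
Let $B$ be as in \eqref{B}, and put $x_j=(1+\lambda_j^2)/(2\lambda_j)$ and $y_j=(1-\lambda_j^2)/(2\lambda_j)$. Then
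\[
\frac{zB'(z)}{B(z)}=F\Bigl(\frac{z+z^{-1}}2\Bigr),\qquad F(x)=\sum_{j=1}^n\frac{y_j}{x_j-x}.
\]
On $(-\infty,\min x_j)$ the function $F$ increases from $0$ to $\infty$. Given $k\ge1$, let $\xi$ be the point of this interval where $F(\xi)=k$.

Put $\sigma=1$ if $k\ge n$ and $\sigma=-1$ if $k<n$. Since $F(0)<n\le F(\lambda)$, we have $\xi>0$ in the first case and $\xi<\lambda$ in the second. The substitution $z=\sigma e^{\sigma w}$ maps the strip $0<\Im w<\pi$ onto the upper half-plane, and
\[
B(z)z^{-k}=\sigma^{n-k}e^{\Phi(w)},\qquad \Phi(w)=\sigma\int_0^w\bigl(F(\sigma\cosh u)-k\bigr)\,du .
\]
The saddle point is $z_0=\sigma e^{\sigma w_0}$, where $\cosh w_0=\sigma\xi$ and $w_0\in[0,\infty)\cup i(0,\pi)$. Thus $z_0\in(-1,0)$ if $\xi<-1$, $|z_0|=1$ if $|\xi|\le1$, and $z_0\in(1,1/\lambda)$ if $\xi>1$. By \eqref{dPhi} below, there is a unique $t_0$ on the same half-axis as $w_0$ with $-\frac23t_0^3=\Phi(w_0)$. We set
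\begin{gather*}
D=F'(\xi),\qquad S=|\xi^2-1|^{1/2},\qquad \delta=|1-\lambda z_0|,\\
Z=t_0^2,\qquad A=\Bigl(\frac{4Z}{D^2(\xi^2-1)}\Bigr)^{1/4},\qquad \Lambda=D\delta^2(\delta+S),
\end{gather*}
with $A=(2/D)^{1/3}$ if $\xi=\pm1$. The number $\Lambda$ plays the role of the large parameter.

For the higher terms, let $P(t)=t^3/3-Zt$ and
\[
I_j(Z)=\frac1{2\pi i}\int_{\infty e^{-i\pi/3}}^{\infty e^{i\pi/3}}(t^2-Z)^je^{P(t)}\,dt .
\]
Integration by parts expresses $I_j$ through $\Ai$ and $\Ai'$; for example, $I_0=\Ai$, $I_1=0$, $I_2=2\Ai'$. Let $w(t)$ be the germ with $\Phi(w(t))=P(t)$, $w(t_0)=w_0$, $w'(t_0)=A$ (see Lemma~\ref{normal}), and write $w'(t)=\sum_{j\ge0}g_j(t^2-Z)^j$.

\begin{thm}\label{main}
For every product \eqref{B} and every integer $k\ge1$,
\begin{equation}\label{eqmain}
\widehat B(k)=\sigma^{n-k}A\Bigl(\Ai(Z)+O\Bigl(\frac{E(Z)}{\Lambda}\Bigr)\Bigr).
\end{equation}
If $\Lambda\ge1$, then for every integer $l\ge0$,
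\begin{equation}\label{eqall}
\sigma^{n-k}\widehat B(k)=\sum_{j<l}g_jI_j(Z)+O_l\bigl(\Lambda^{-l/2}AE(Z)\bigr).
\end{equation}
\end{thm}

Since nothing depends on the degree, one can pass to the limit.

\begin{cor}\label{inner}
Let
\[
\Theta(z)=\exp\Bigl(-\tau\frac{1+z}{1-z}\Bigr)\prod_j\frac{\lambda_j-z}{1-\lambda_jz},\qquad \tau\ge0,\quad 0<\lambda_j<1,\quad \sum_j(1-\lambda_j)<\infty,
\]
be non-constant, and write $\Theta(e^{i\theta})=e^{i\psi(\theta)}$ for $0<\theta\le\pi$. If $k=\psi'(\theta)$ is an integer, $0<\theta<\pi$ and $H=|\psi''(\theta)|$, then
\begin{equation}\label{eqcos}
\widehat\Theta(k)=\sqrt{\frac2{\pi H}}\,\Bigl(\cos\bigl(\psi(\theta)-k\theta-\tfrac\pi4\bigr)+O\Bigl(\frac1{H\sin^2\theta}\Bigr)\Bigr).
\end{equation}
\end{cor}

If $\Theta$ is not rational, this applies to all $k>|\Theta'(-1)|$. When $\Theta$ has no zeros it reduces to Fej\'er's classical formula for Laguerre polynomials.

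\subsection{Powers of a Blaschke factor}
For $B=b_\lambda^n$ we put
\begin{gather*}
N=n+k,\quad m=|n-k|,\quad \kappa=\min(n,k),\quad K=\max(n,k),\\
\mu=\frac mN,\qquad \rho=\max(\lambda,\mu),\qquad Q=Q(\lambda)=\frac{\mu^2-\lambda^2}{1-\lambda^2},\qquad r=|Q|^{1/2},\\
\Lambda_0=\rho\sqrt{nk(1-\rho^2)},\qquad \Omega=\Lambda_0+N\lambda(1-\lambda).
\end{gather*}
Let $\Gamma^*(j)=j!\,e^jj^{-j}(2\pi j)^{-1/2}$. This sequence decreases, and $\Gamma^*(j)=1+\frac1{12j}+O(j^{-2})$.

\begin{thm}\label{powers}
Let $B=b_\lambda^n$, where $n,k\ge1$ and $0<\lambda<1$ are arbitrary. Then $\Lambda\asymp\Lambda_0$, the number $Z$ has the sign of $Q$, and
\begin{equation}\label{AZ}
A=\sqrt{\frac{2n}{kN}}\Bigl(\frac ZQ\Bigr)^{1/4},\qquad
\frac23|Z|^{3/2}=N\cdot\begin{cases}\mu\operatorname{artanh}(r/\mu)-\operatorname{artanh}r,&\lambda<\mu,\\ \arctan r-\mu\arctan(r/\mu),&\lambda>\mu,\end{cases}
\end{equation}
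with the limiting values when $\lambda=\mu$ or $\mu=0$. Moreover,
\begin{equation}\label{eqpowers}
\bn(k)=\frac{\sigma^{n-k}A}{\Gamma^*(\kappa)}\Bigl(\Ai(Z)+O\Bigl(\frac{E(Z)}{\Omega}\Bigr)\Bigr).
\end{equation}
In particular, for fixed $\lambda$ the relative error is $O_\lambda(1/(n+k))$ for all $n,k\ge1$.
\end{thm}

Neither remainder can be improved in order.

\begin{prop}\label{sharp}
Let $\mathcal R=\sigma^{n-k}\bn(k)/(A\Ai(Z))$.
\begin{enumerate}
\item For all $n\ne k$ we have $\lim_{\lambda\to0}(1-\mathcal R)\asymp\lim_{\lambda\to0}1/\Lambda_0$.
\item If $n$ and $\lambda$ are fixed and $k\to\infty$, then $\Gamma^*(n)\mathcal R-1\sim5/(72k\log(1/\lambda))$.
\end{enumerate}
\end{prop}

When $\Omega$ stays bounded, Bessel functions and Laguerre polynomials take the place of the Airy function.

\begin{prop}\label{bounded}
Let $\Omega\le M$ and $\nu=\lambda^{-2}-1$. Then
\begin{align*}
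\bn(k)&=\sigma^{n-k}\frac nK\binom K\kappa\lambda^m\Bigl(\frac{m!\,J_m(2\kappa\lambda)}{(\kappa\lambda)^m}+O_M(N^{-1})\Bigr)&&\text{if }\lambda\le\tfrac12,\\
\bn(k)&=(-1)^{n-1}n\nu\lambda^N\Bigl(\frac{L^{(1)}_{\kappa-1}(K\nu)}{\kappa}+O_M(N^{-1})\Bigr)&&\text{if }\lambda\ge\tfrac12.
\end{align*}
\end{prop}

We add three comments.
\begin{enumerate}
\item Along a subsequence, $\Omega$ either is bounded or tends to infinity. Hence Theorem~\ref{powers} and Proposition~\ref{bounded} cover every way in which $n+k$ can tend to infinity, with no condition on $\lambda$.
\item For $B=b_\lambda^n$ the point $z_0$ is the point $z_+$ of \cite{BFZ1}, and $DS=k|(k/n-\alpha_0)(k/n-\alpha_0^{-1})|^{1/2}$. The exponential and oscillatory formulas of \cite{BFZ1} follow on inserting \eqref{Ai+} or \eqref{Ai-} in \eqref{eqpowers}. The factor $\Gamma^*(\kappa)$ accounts for Region I, where $k$ is fixed.
\item The radius cannot be replaced by a sector, however thin. The coefficients of $(b_{\lambda e^{i\eta}}b_{\lambda e^{-i\eta}})^n$, $0<\eta<\pi$, are real and change sign infinitely often, by Pringsheim's theorem. The main term of \eqref{eqmain}, on the other hand, is positive for large $k$. For general zeros, stationary points of any order also occur \cite[Theorem 2]{BFZ2}. We do not treat such products.
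\end{enumerate}

\subsection{Summary of the asymptotics of $\bn(k)$}
Errors in the table are relative to the amplitude of the main term.
\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Range & Main term & Error & Region in \cite{BFZ1}\\ \hline\hline
$Z\ge1$ & $b_\lambda^n(z_0)z_0^{-k}/(\Gamma^*(\kappa)\sqrt{2\pi DS})$ & $\Omega^{-1}+Z^{-3/2}$ & I--III, VII, VIII\\ \hline
$|Z|\le1$ & $\sigma^{n-k}A\Ai(Z)/\Gamma^*(\kappa)$ & $\Omega^{-1}$ & IV, VI\\ \hline
$Z\le-1$ & cosine, as in \eqref{eqcos} & $\Lambda_0^{-1}+|Z|^{-3/2}$ & V\\ \hline
$\Omega\le M$, $\lambda\le\frac12$ & Bessel & $O_M(N^{-1})$ & none\\ \hline
$\Omega\le M$, $\lambda\ge\frac12$ & Laguerre & $O_M(N^{-1})$ & none\\ \hline
\end{tabular}
\end{center}

\section{Proofs of the asymptotic formulas}\label{S3}

We have $F(x)-k=(x-\xi)G(x)$, where
\[
G(x)=\sum_j\frac{y_j}{(x_j-\xi)(x_j-x)},\qquad G(\xi)=D.
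\]
Therefore
\begin{equation}\label{dPhi}
\Phi'(w)=(\cosh w-\cosh w_0)\,G(\sigma\cosh w)=2\sinh\frac{w-w_0}2\,\sinh\frac{w+w_0}2\,G(\sigma\cosh w).
\end{equation}
On the segment $[0,w_0]$ the factor $G(\sigma\cosh w)$ is positive, so $\Phi'$ has constant sign there. Note also that $\delta\le2$ and $S=|\sinh w_0|$, and that $\delta^2=S^2+(\lambda-\xi)^2$ when $|\xi|\le1$.

\begin{lem}\label{geom}
There is an absolute constant $c_0>0$ such that the following hold.
\begin{enumerate}
\item $x_j-\xi\ge\delta(\delta+S)/4$ for all $j$.
\item In the disc $|w-w_0|\le c_0\delta$ the function $G(\sigma\cosh w)$ is holomorphic and equals $D(1+O(|w-w_0|/\delta))$.
\item $S\gtrsim\min(|w_0|,\delta)$ and $|t_0|^3\gtrsim DS\min(|w_0|,\delta)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\delta'=|1-\lambda/z_0|$. In each of the three possible positions of $z_0$ we have $\delta'\ge\delta$. Also $2\lambda S=\lambda|z_0-1/z_0|\le\delta+\delta'\le2\delta'$. Hence
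\[
\min_jx_j-\xi=\frac{\delta\delta'}{2\lambda}\ge\frac\delta2\max(\delta,S).
\]

(2) Since $|\xi|\le1+S$, for $|u|\le\delta/2$ we have
\[
|\cosh(w_0+u)-\cosh w_0|\lesssim|u|(|u|+S)\lesssim\frac{|u|}\delta\,(x_j-\xi).
\]
Apply this to each term of $G$.

(3) If $w_0$ is real or $|w_0|\le\pi/2$, then $S\ge2|w_0|/\pi$. Otherwise $\sigma=-1$ and $0<\xi<\lambda$, so that $\delta^2\le S^2+(1-\xi)^2\le2S^2$.

On the part of $[0,w_0]$ within distance $c\delta$ of $w_0$ we have $|\sinh\frac{w+w_0}2|\gtrsim S$, and hence $|\Phi'(w)|\gtrsim DS|w-w_0|$. Integration gives the bound for $|t_0|^3=\frac32|\Phi(w_0)|$.
\end{proof}

The next lemma is a quantitative form of the substitution of \cite{CFU}.

\begin{lem}\label{normal}
Let $\eps>0$ be small enough. There are $T>0$ and a function $w(t)$, holomorphic near the disc $\Delta=\{|t-t_0|\le T\}$, with the following properties, where $R=T(T+|t_0|)$.
\begin{enumerate}
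\item $\Phi(w(t))=P(t)$, $w(t_0)=w_0$, $w'(t_0)=A$, and $w'=A(1+O(\eps))$ on $\Delta$.
\item $AT\asymp_\eps\delta$ and $TR\asymp_\eps\Lambda$.
\item $w'(t)=g(t^2)$ on $\Delta$, where $g(v)$ is holomorphic and bounded by $2A$ for $|v-Z|<3R$, and is real for real $v$.
\item $w(\Delta)$ lies in the disc $|w-w_0|\le c_0\delta$. Real points of $\Delta$ have real images, and points with $\Im t>0$ are sent into the strip $0<\Im w<\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Case 1: $|w_0|\le h:=\eps\delta$.} For $|w|\le20h$, Lemma~\ref{geom} gives
\[
\Phi'(w)=\tfrac12D(w^2-w_0^2)(1+O(\eps)).
\]
Put $\gamma=t_0/w_0>0$, or $\gamma=(D/2)^{1/3}$ if $w_0=0$. Integration over $[0,w_0]$ shows that $\gamma^3=\frac12D(1+O(\eps))$.

The function $\Phi(w)-P(\gamma w)$ is odd and has double zeros at $\pm w_0$ (a zero of order at least five if $w_0=0$). It is $O(\eps\gamma^3h^3)$ on $|w|=20h$. Therefore
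\[
\Phi(w)-P(\gamma w)=\gamma^3w(w^2-w_0^2)^2e(w),
\]
where $e$ is even and holomorphic, and $|e|\lesssim\eps h^{-2}$ by the maximum principle. With $t=\gamma w\bigl(1+(w^2-w_0^2)f\bigr)$, the equation $P(t)=\Phi(w)$ follows from
\[
f+w^2f^2+\tfrac13w^2(w^2-w_0^2)f^3=e(w).
\]
By the contraction principle, this has a unique holomorphic solution with $|f|\le2\sup|e|$. The solution is even, and real on the real axis.

Thus $t(w)$ is odd, $t(w_0)=t_0$, and $t'=\gamma(1+O(\eps))$ for $|w|\le10h$. The inverse $w(t)$ exists for $|t|<9\gamma h$, and $w'$ is a function of $t^2$. Take $T=2\gamma h$. Then $|t_0|\le T/2$, and $|v-Z|<3R$ implies $|v|<5T^2$. This gives (3) and (4).

If $w_0\ne0$, differentiating $\Phi(w(t))=P(t)$ twice gives $D\sinh w_0\cdot w'(t_0)^2=2t_0$, so $w'(t_0)=A$. If $w_0=0$, then $w'(0)=1/\gamma=A$. Finally $S\lesssim\delta$, so that $TR\asymp Dh^3\asymp_\eps\Lambda$.

\emph{Case 2: $|w_0|>\eps\delta$.} By Lemma~\ref{geom}, $S\gtrsim\eps\delta$ and $|t_0|^3\gtrsim DS\eps^2\delta^2$. Put $h=\eps^2\delta$ and $T=2h/A$. As $A^2=2t_0/(D\sinh w_0)$, we have $T^2|t_0|=2DSh^2$. Hence $T\lesssim\eps|t_0|$, and (2) follows.

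For $|u|\le20h$, formula \eqref{dPhi} gives $\Phi'(w_0+u)=D\sinh w_0\cdot u\,(1+O(\eps))$. Thus
\[
\Phi(w_0+u)-\Phi(w_0)=t_0(u/A)^2(1+O(\eps)),\qquad P(t_0+\zeta)-P(t_0)=t_0\zeta^2\Bigl(1+\frac\zeta{3t_0}\Bigr).
\]
Equate these expressions and take square roots. Both sides become holomorphic functions that are linear up to a factor $1+O(\eps)$. By Cauchy's estimates we can solve for $u$ when $|\zeta|<3T$, and (1) holds.

Put $g(v)=w'(\sqrt v)$, using the root close to $t_0$. If $|v-Z|<3R$, then $|\sqrt v-t_0|<2T$. By symmetry, $w(t)$ maps the axis through $t_0$ into itself, so $g$ is real on the real axis. If $w_0$ is real, (4) follows from this symmetry and (1). If $w_0$ is imaginary, $\Delta$ misses the real axis and $|w-w_0|\le3h$ on $\Delta$. The distance from $w_0$ to the boundary of the strip is at least $S\gtrsim h/\eps$, so (4) holds again.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
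We fix a sufficiently small absolute $\eps$. The function $B(z)z^{-k-1}$ is real on the real axis, and its poles lie in $\{0\}\cup[1/\lambda,\infty)$. By Cauchy's formula,
\begin{equation}\label{cauchy}
\sigma^{n-k}\widehat B(k)=\frac1\pi\Im\int e^{\Phi(w)}\,dw .
\end{equation}
Here the path may be any path that crosses the strip upwards and whose endpoints correspond to a point $z\in(0,1/\lambda)$ and a point $z<0$.

\emph{Step 1: the central part of the path.} Let $\cC$ be the part of the line $t=t_0+se^{i\pi/3}$, $s\in\mathbb R$, on which $\Im t\ge0$. Let $\cC_0=\cC\cap\Delta$ and $q=|s|(|t_0|+|s|)$. On $\cC$ we have $|t^2-Z|\le2q$ and
\begin{equation}\label{decay}
\Re\bigl(P(t)-P(t_0)\bigr)=\Re(t_0e^{2\pi i/3})s^2-\tfrac13s^3\le-\tfrac15|s|q .
\end{equation}
Indeed, $s<0$ occurs only if $t_0$ is imaginary, and then $|s|\le2|t_0|/\sqrt3$.

We have $q\le R$ on $\cC_0$ and $q\ge R$ on $\cC\setminus\cC_0$. So Lemma~\ref{normal}(3) and Cauchy's estimates give
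\[
\Bigl|\mathbf 1_{\cC_0}(t)\,w'(t)-\sum_{j<l}g_j(t^2-Z)^j\Bigr|\le6A(q/R)^l,\qquad t\in\cC .
\]
The $g_j$ are real, and $I_j(Z)=\frac1\pi\Im\int_\cC(t^2-Z)^je^P\,dt$. Rescaling $s$ by $(1+|t_0|)^{1/2}$ shows that
\[
\int_{\mathbb R}q^le^{-|s|q/5}\,ds\lesssim_l(1+|t_0|)^{(l-1)/2}.
\]
Since $(1+|t_0|)^{-1/2}e^{\Re P(t_0)}\asymp E(Z)$, we obtain
\begin{equation}\label{central}
\frac1\pi\Im\int_{w(\cC_0)}e^\Phi\,dw=\sum_{j<l}g_jI_j(Z)+O_l\Bigl(AE(Z)\Bigl(\frac{1+|t_0|}{R^2}\Bigr)^{l/2}\Bigr).
\end{equation}
If $\Lambda\ge1$, then $T+|t_0|\gtrsim1$, and so $R^2=TR\,(T+|t_0|)\gtrsim\Lambda(1+|t_0|)$.

\emph{Step 2: completing the path.} Let $w_1$ be a non-real endpoint of $w(\cC_0)$, and let $z_1=\sigma e^{\sigma w_1}$. It corresponds to $s=T$, or possibly to $s=-T$ when $|\xi|<1$. By \eqref{decay} and Lemma~\ref{normal},
\begin{gather*}
\Re\Phi(w_1)\le\Re\Phi(w_0)-c\Lambda,\\
\log z_1=\log z_0\pm s_1e^{i\alpha},\qquad s_1\asymp\delta,\qquad \alpha=\tfrac\pi3+O(\eps),
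\end{gather*}
where $\pm$ is the sign of $\sigma s$ and arguments are taken in $[0,\pi]$.

(a) Suppose that the sign is minus. Then $|z_0|\le1$ and $|z_1|<1$. We join $z_1$ to the positive axis along the circle $|z|=|z_1|$. Each of the numbers
\[
|b_{\lambda_j}(z)|^2=1-\frac{(1-\lambda_j^2)(1-|z|^2)}{|1-\lambda_jz|^2}
\]
decreases along the way. In the $w$-plane the arc has length $\arg z_1\le\arg z_0\lesssim\delta$. Its contribution is therefore $O(\delta e^{\Re\Phi(w_1)})$.

(b) Suppose that the sign is plus. Then $\xi>-1$, and $\omega=\log z_0$ belongs to $[0,\infty)\cup i(0,\pi)$. We follow the ray $\log z=\omega+se^{i\alpha}$, $s\ge s_1$, until $\arg z=\pi$. Put $u=se^{i\alpha}/2$ and $x=(z+1/z)/2$. Then $0<\Im u\le\pi/2$ and
\[
x-\xi=2\sinh u\,\sinh(\omega+u).
\]
We have $\arg\sinh u\in[\alpha,\pi/2]$, because $\tan(\Im u)/\tanh(\Re u)\ge\tan\alpha$. Both $\sinh(\omega+u)$ and $x$ lie in the closed upper half-plane. Hence $\arg(x-\xi)\in[\alpha,\pi]$.

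The identity $|\sinh(a+ib)|^2=\sinh^2a+\sin^2b$ gives $|\sinh u|\gtrsim s$ and $|\sinh(\omega+u)|\gtrsim s+S$. Thus $|x-\xi|\gtrsim\delta(\delta+S)$. Now write
\[
F(x)-k=\sum_j\frac{y_j}{x_j-\xi}\Bigl(\frac{x_j-\xi}{x-\xi}-1\Bigr)^{-1}.
\]
Every term has its argument in $[\alpha,\pi]$. By Lemma~\ref{geom}(1), its modulus is at least
\[
\frac{y_j}{2(x_j-\xi)^2}\min(|x-\xi|,\,x_j-\xi)\gtrsim\frac{y_j}{(x_j-\xi)^2}\,\delta(\delta+S).
\]
After multiplication by $e^{i\alpha}$ the arguments lie in $[2\alpha,\pi+\alpha]$, where the cosine is at most $-1/3$. Consequently
\[
\frac d{ds}\log|B(z)z^{-k}|=\Re\bigl(e^{i\alpha}(F(x)-k)\bigr)\le-cD\delta(\delta+S)=-c\Lambda/\delta .
\]
The ray contributes $O(\delta\Lambda^{-1}e^{\Re\Phi(w_1)})$.

\emph{Step 3: conclusion.} If $w(\cC_0)$ has two non-real endpoints, one is of type (a) and the other of type (b). Otherwise it starts at a point corresponding to $z\in(0,1/\lambda)$ and ends with type (b) when $\sigma=1$; it starts at a point corresponding to $z<0$ and ends with type (a) when $\sigma=-1$. In all cases the completed path is admissible in \eqref{cauchy}.

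By Lemma~\ref{normal}(2),
\[
\delta e^{\Re\Phi(w_0)}\asymp AE(Z)\,T(1+|t_0|)^{1/2}\lesssim AE(Z)(\Lambda^{1/3}+\Lambda^{1/2}).
\]
So the pieces added in Step 2 contribute
\[
O\bigl(AE(Z)(\Lambda^{1/3}+\Lambda^{1/2})(1+\Lambda^{-1})e^{-c\Lambda}\bigr).
\]
Together with \eqref{central}, this proves \eqref{eqall}. For $\Lambda\ge1$, formula \eqref{eqmain} is the case $l=2$, since $g_0=A$ and $I_1=0$. For $\Lambda<1$, taking $l=0$ in \eqref{central} gives $|\widehat B(k)|\lesssim AE(Z)/\Lambda$, and \eqref{eqmain} follows from $|\Ai|\lesssim E$. \qed

\subsection{Proof of Corollary \ref{inner}}
First let $\Theta=\pm B$, with $B$ as in \eqref{B}. Then $\psi'(\theta)=F(\cos\theta)$, so $z_0=e^{i\theta}$, $S=\sin\theta$ and $H=DS$. Since $\delta\ge S$ and $|w_0|\ge S$, Lemma~\ref{geom}(3) shows that both $\Lambda$ and $|Z|^{3/2}$ are $\gtrsim DS^3=H\sin^2\theta$. We also have
\[
A|Z|^{-1/4}=(2/H)^{1/2},\qquad B(z_0)z_0^{-k}=\sigma^{n-k}\exp\bigl(\tfrac23i|Z|^{3/2}\bigr).
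\]
So \eqref{eqcos} follows from \eqref{eqmain} and \eqref{Ai-}.

In general, truncate the product and replace the singular factor by $(-b_{1-\tau/l})^l$, $l\to\infty$. The resulting finite products converge to $\Theta$ locally uniformly in $\mathbb C\setminus[1,\infty)$. Since $\psi''<0$ on $(0,\pi)$, their stationary points converge to $\theta$. The constant in \eqref{eqcos} is absolute, so the estimate passes to the limit. \qed

\subsection{Proof of Theorem \ref{powers}}
\emph{Step 1: the parameters.} From $k=ny_1/(x_1-\xi)$ we get
\[
D=\frac{k^2}{ny_1},\qquad \xi^2-1=\Bigl(\frac{y_1N}k\Bigr)^2Q .
\]
This gives the sign of $Z$ and the formula for $A$. Next,
\[
\lambda\,\partial_\lambda\log b_\lambda(z)=\frac{z-1/z}{2x_1-z-1/z}.
\]
As $\Phi'(w_0)=0$, it follows that $|\lambda\frac d{d\lambda}\Phi(w_0)|=nS/(x_1-\xi)=Nr$. The value $\Phi(w_0)$ tends to $0$ as $\lambda\to\mu$, and it stays on a fixed half-axis on each side of $\mu$. Hence
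\begin{equation}\label{action}
\frac23|Z|^{3/2}=N\Bigl|\int_\lambda^\mu|Q(t)|^{1/2}\,\frac{dt}t\Bigr|.
\end{equation}
Taking $|Q(t)|^{1/2}$ as the variable gives \eqref{AZ}.

With $\delta'=|1-\lambda/z_0|$ we have $\delta\delta'=n(1-\lambda^2)/k$ and $\Lambda=2k\lambda(\delta+S)\delta/\delta'$. If $\lambda\ge\mu$, then $S\le\delta=\delta'$, and $\Lambda\asymp k\lambda\delta=\Lambda_0$. If $\lambda<\mu$, then
\[
\delta'+\delta=(1-\lambda^2)N/k,\qquad \delta'-\delta=2\lambda S=(1-\lambda^2)Nr/k .
\]
Using $(1-r^2)(1-\lambda^2)=1-\mu^2$, which also shows that $\mu\asymp\max(\lambda,r)$, we find
\[
\Lambda=N(1-\mu^2)\frac{\lambda+r-\lambda r}{(1+r)^2}\asymp N\mu(1-\mu^2)=2\Lambda_0 .
\]

Since $\Lambda_0\le2nk/N\le2\kappa$, Theorem~\ref{main} gives \eqref{eqpowers} with $\Lambda_0$ in place of $\Omega$. If $Q\le\frac12$, then $1-\mu^2\ge\frac12(1-\lambda^2)$, so $\Lambda_0\ge\frac14N\lambda(1-\lambda^2)$ and we are done. It remains to prove \eqref{eqpowers} with $N(1-\lambda)$ in place of $\Omega$ when $Q\ge\frac12$.

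\emph{Step 2: a differential equation.} Expanding the $n^{\rm th}$ power of $b_\lambda=-\lambda+(1-\lambda^2)z/(1-\lambda z)$ gives
\begin{equation}\label{series}
\bn(k)=(-1)^nn\lambda^N\sum_{j=1}^\kappa\beta_j(-\nu)^j,\qquad \beta_j=\frac1j\binom{n-1}{j-1}\binom{k-1}{j-1},
\end{equation}
where $\nu=\lambda^{-2}-1$. Put $e_j=\lambda^N\nu^j$. We have $\lambda\partial_\lambda e_j=(N-2j)e_j-2je_{j-1}$ and $N^2Q=m^2-4nk/\nu$. Hence
\[
\bigl((\lambda\partial_\lambda)^2-N^2Q\bigr)e_j=4(1+\nu)\bigl((n-j)(k-j)e_{j-1}+j(j-1)e_{j-2}\bigr).
\]
Since $j(j+1)\beta_{j+1}=(n-j)(k-j)\beta_j$, the sum over $j$ telescopes. So $\bn(k)$, as a function of $\log\lambda$, solves $Y''=N^2QY$.

For $\lambda<\mu$ put
\[
W=\frac{Ae^{-\frac23Z^{3/2}}}{2\sqrt\pi Z^{1/4}}=\sqrt{\frac n{2\pi kNr}}\Bigl(\frac{\mu-r}{\mu+r}\Bigr)^{m/2}\Bigl(\frac{1+r}{1-r}\Bigr)^{N/2}.
\]
As $\lambda\to0$ with $n\ne k$ fixed, $(\mu-r)/(\mu+r)\sim\lambda^2nk/m^2$. Using this and the term $j=\kappa$ of \eqref{series}, we get
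\[
W\sim\sqrt{\frac n{2\pi km}}\,\frac{K^K\lambda^m}{\kappa^\kappa m^m},\qquad \sigma^{n-k}\bn(k)\sim\frac nK\binom K\kappa\lambda^m .
\]
Therefore
\begin{equation}\label{limit}
\lim_{\lambda\to0}\frac{\sigma^{n-k}\bn(k)}W=\frac{\Gamma^*(K)}{\Gamma^*(\kappa)\Gamma^*(m)}.
\end{equation}

\emph{Step 3: the case $Q\ge\frac12$.} We use the Liouville--Green theorem \cite[Chapter 6, Theorem 2.1]{Olv}. If $f>0$ is of class $C^2$ on $(-\infty,a)$, then $Y''=fY$ has a solution $f^{-1/4}\exp(\int f^{1/2})\,(1+\eta)$ with
\[
|\eta(x)|\le e^{V(x)/2}-1,\qquad V(x)=\int_{-\infty}^x|f^{-1/4}(f^{-1/4})''| .
\]
Take $f=N^2Q$ and $x=\log\lambda$. The function $Q=1-(1-\mu^2)/(1-e^{2x})$ is decreasing and concave in $x$, and $\frac12\le Q\le1$ on the range of integration. Thus
\[
V\lesssim\frac1N\int_{-\infty}^x(|Q''|+Q'^2)\lesssim\frac{|Q'(x)|}N=\frac{2\lambda^2(1-\mu^2)}{N(1-\lambda^2)^2}\le\frac1{N(1-\lambda)}\le\frac12 .
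\]
Here we used $N(1-\lambda)\ge N(1-\mu)=2\kappa$. A solution that vanishes at $-\infty$ is unique up to a factor. So \eqref{action} and \eqref{limit} yield
\begin{equation}\label{LG}
\sigma^{n-k}\bn(k)=\frac{\Gamma^*(K)\,W}{\Gamma^*(\kappa)\Gamma^*(m)}\Bigl(1+O\Bigl(\frac{1-\mu^2}{N(1-\lambda)^2}\Bigr)\Bigr),
\end{equation}
and the error term is $O(1/(N(1-\lambda)))$.

Since $\mu^2\ge Q\ge\frac12$, we have $\Gamma^*(K)/\Gamma^*(m)=1+O(1/N)$. By \eqref{action},
\[
\frac23Z^{3/2}\ge N\int_\lambda^\mu\Bigl(\frac{\mu^2-t^2}{1-\lambda^2}\Bigr)^{1/2}t\,dt=\frac N3Q^{3/2}(1-\lambda^2)\gtrsim N(1-\lambda).
\]
Now \eqref{Ai+} gives $W=A\Ai(Z)\bigl(1+O(1/(N(1-\lambda)))\bigr)$, which completes the proof. \qed

\subsection{Proofs of Propositions \ref{sharp} and \ref{bounded}}
\begin{proof}[Proof of Proposition \ref{sharp}]
(1) As $\lambda\to0$ we have $Z\to\infty$, so $\mathcal R$ tends to the limit in \eqref{limit}. Let $j=\min(\kappa,m)$. As $K=\kappa+m$, this limit lies between $\Gamma^*(j)^{-2}$ and $\Gamma^*(j)^{-1}$. For $\lambda<\mu$ we have $\Lambda_0=2\kappa Km/N^2\asymp j$.

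(2) Here $1-\mu^2=O_n(1/k)$ and $\Gamma^*(K)/\Gamma^*(m)=1+O_n(k^{-2})$. So \eqref{LG} gives $\Gamma^*(n)\bn(k)=W(1+O_{n,\lambda}(k^{-2}))$. By \eqref{action}, $\frac23Z^{3/2}\sim k\log(1/\lambda)$. It remains to apply \eqref{Ai+}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
If $\lambda\le\frac12$, then $N\lambda\le2M$. Summing \eqref{series} from $j=\kappa$ downwards gives
\[
\sigma^{n-k}\bn(k)=\frac nK\binom K\kappa\lambda^m(1-\lambda^2)^\kappa\sum_{i\ge0}\frac{m!\,(-\nu)^{-i}}{i!\,(m+i)!}\prod_{l=1}^i(\kappa-l)(\kappa-l+1).
\]
The product differs from $\kappa^{2i}$ by at most $i^2\kappa^{2i-1}$. Since $\kappa^2/\nu=O_M(1)$, replacing it by $\kappa^{2i}$ changes the sum by $O_M(\kappa/\nu)=O_M(1/N)$. Replacing $\kappa^2/\nu$ by $\kappa^2\lambda^2$ and $(1-\lambda^2)^\kappa$ by $1$ also costs $O_M(1/N)$. What remains is the series of $m!J_m(2\kappa\lambda)/(\kappa\lambda)^m$.

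If $\lambda\ge\frac12$, then $nk(1-\lambda^2)\le4M^2$. Indeed, the left side equals $\Lambda_0^2/\lambda^2$ when $\lambda\ge\mu$, and it is at most $N^2(1-\lambda)^2$ when $\lambda<\mu$. By \eqref{series},
\[
\bn(k)=(-1)^{n-1}n\nu\lambda^N\sum_{i\ge0}\binom{\kappa-1}i\binom{K-1}i\frac{(-\nu)^i}{i+1}.
\]
The number $i!\binom{K-1}i$ differs from $K^i$ by at most $i^2K^{i-1}$. Since $\kappa K\nu=O_M(1)$, replacing it by $K^i$ changes the sum by $O_M(1/K)$ and turns it into $L^{(1)}_{\kappa-1}(K\nu)/\kappa$.
\end{proof}

\section{Exact asymptotics of the $\ell^p$ norms}\label{S4}

Put
\[
L=n\lambda(1-\lambda),\qquad \gamma_\pm=\frac{(n\lambda(1\pm\lambda))^{1/3}}{1\mp\lambda},\qquad H(\theta)=\frac{2n\lambda(1-\lambda^2)\sin\theta}{(1+\lambda^2-2\lambda\cos\theta)^2},
\]
and $C_p=(2/\pi)^{p/2}\cdot\frac1\pi\int_0^\pi|\cos t|^p\,dt$.

\begin{thm}\label{lp}
Fix $p$, and let $n$ and $\lambda$ vary so that $L\to\infty$. Then
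\[
\sum_{k\ge0}|\bn(k)|^p\sim\begin{cases}
\displaystyle C_p\int_0^\pi H(\theta)^{1-p/2}\,d\theta,&0<p<4,\\[3mm]
\displaystyle\frac{\gamma_+^{-3}+\gamma_-^{-3}}{4\pi^2}\,\log L,&p=4,\\[3mm]
\displaystyle(\gamma_+^{1-p}+\gamma_-^{1-p})\int_{\mathbb R}|\Ai(x)|^p\,dx,&4<p<\infty,
\end{cases}
\]
and $\max_k|\bn(k)|\sim\gamma_-^{-1}\max_{\mathbb R}|\Ai|$.
\end{thm}

For fixed $\lambda$ this gives all the constants $c_p$ introduced in \cite{BFZ1}. When $\lambda\to1$, a second critical exponent appears. Since $H\asymp L\sin\theta/(1-\lambda+\theta)^4$, the sum has order
\[
L^{1-p/2}(1-\lambda)^{3p/2-2}\ \ (p<\tfrac43),\qquad L^{1/3}\log\frac e{1-\lambda}\ \ (p=\tfrac43),\qquad L^{1-p/2}\ \ (\tfrac43<p<4).
\]

\begin{proof}
Constants may depend on $p$. Put $\delta_\pm=1\mp\lambda$, $k_\pm=F(\pm1)$ and $L_\pm=(\gamma_\pm\delta_\pm)^3$. Then $F'(\pm1)=2\gamma_\pm^3$, $L_+\ge L_-=L$ and $\gamma_+\ge\gamma_-\asymp L^{1/3}$. We fix a large number $Y$, let $L\to\infty$, and split the indices into three groups.

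\emph{The central indices.} These are the $k=F(\cos\theta)$ with $\theta\in I=[Y/\gamma_+,\pi-Y/\gamma_-]$. On $I$ we have $H\sin^2\theta\gtrsim Y^3$ and $|H'/H|\lesssim1/\sin\theta$. Divide $I$ into intervals of length $\asymp Y^{-1}\sin\theta$. On each of them $H$ is constant up to a factor $1+O(1/Y)$, and $k$ runs over an interval of length
\[
J=\int H\,d\theta\asymp Y^{-1}H\sin\theta\gtrsim Y^2 .
\]
The phase $\phi(k)=\psi(\theta)-k\theta$ in \eqref{eqcos} satisfies $\phi''=1/H$. Van der Corput's test \cite[Theorem 2.2]{GK} bounds a sum $\sum e^{if(k)}$ over an interval of length $J$ on which $|f''|\asymp\eta$ by $O(J\eta^{1/2}+\eta^{-1/2})$. Hence
\[
\sum_ke^{2il\phi(k)}=O_l(JY^{-1/2}),\qquad l\ne0 .
\]
Approximate $|\cos|^p$ uniformly by trigonometric polynomials and use \eqref{eqcos}. We find that the central indices contribute
\begin{equation}\label{bulk}
(C_p+\eta_Y)\int_IH^{1-p/2}\,d\theta,
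\end{equation}
where $\limsup_{L\to\infty}|\eta_Y|\to0$ as $Y\to\infty$.

\emph{The edges.} Consider the other indices for which $\sigma=\pm1$ and $\eta:=|w_0|/\delta_\pm\le c$, with $c$ small. For large $L$ they include all non-central $k\in[k_-,k_+]$. Here $\Lambda\asymp L_\pm$, and both $D$ and $G(\sigma\cosh w)$, $w\in[0,w_0]$, equal $2\gamma_\pm^3(1+O(\eta))$. By \eqref{dPhi},
\[
A=\frac{1+O(\eta)}{\gamma_\pm},\qquad Z=\gamma_\pm^2w_0^2(1+O(\eta))=\pm\frac{k-k_\pm}{\gamma_\pm}(1+O(\eta)).
\]
If $Z$ stays bounded, then $\eta\to0$. By \eqref{eqmain} and dominated convergence for the Riemann sums, the two edges contribute
\begin{equation}\label{edge}
(\gamma_+^{1-p}+\gamma_-^{1-p})\Bigl(\int_{-Y^2}^\infty|\Ai|^p+o(1)\Bigr).
\end{equation}

\emph{The tails.} For the remaining indices $w_0$ is real and $w_0\ge c\delta_\pm$. The function $\chi(k)=-\Phi(w_0)$ increases as $k$ moves away from $k_\pm$, at the rate $|\chi'(k)|=w_0$. It is $\gtrsim L_\pm$ when $w_0=c\delta_\pm$.

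For $k<k_-$, Cauchy's inequality on $|z|=|z_0|$ gives $|\bn(k)|\le e^{-\chi(k)}$; this includes $k=0$ by continuity. These terms contribute $O(e^{-cL})$.

For $k>k_+$ we have $\Lambda\asymp\min(n,k-n)\ge1$ and $DS\gtrsim\gamma_+^3\delta_+$. Theorem~\ref{main} gives $|\bn(k)|\lesssim(\gamma_+^3\delta_+)^{-1/2}e^{-\chi(k)}$. These terms contribute
\[
O\bigl((\gamma_+^3\delta_+)^{-p/2}\delta_+^{-1}e^{-cL_+}\bigr)=o(\gamma_+^{1-p}).
\]
So both tails are absorbed in the error of \eqref{edge}.

\emph{Comparison of \eqref{bulk} and \eqref{edge}.} The function $1/F'(\cos\theta)$ is a trigonometric polynomial of degree two, bounded by $1/(2\gamma_-^3)$. Hence
\begin{equation}\label{H}
\frac1{H(\theta)}=\frac1{2\gamma_+^3\theta}+\frac1{2\gamma_-^3(\pi-\theta)}+O(\gamma_-^{-3}).
\end{equation}

If $p<4$, integration over $\theta\le\delta_+$ and over $\pi-\theta\le1$ gives
\[
\int_0^\pi H^{1-p/2}\gtrsim\sum_\pm\gamma_\pm^{1-p}L_\pm^{(4-p)/6}.
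\]
Both \eqref{edge} and the part of this integral outside $I$ are $O_Y(\gamma_+^{1-p}+\gamma_-^{1-p})$, and so are negligible.

If $p=4$, then $C_4=3/(2\pi^2)$, and \eqref{H} gives $\int_IH^{-1}\sim\frac16(\gamma_+^{-3}+\gamma_-^{-3})\log L$. Here we used $\gamma_+^{-3}\log(\gamma_+/\gamma_-)\lesssim\gamma_-^{-3}$. Again \eqref{edge} is negligible.

If $p>4$, then \eqref{H} shows that \eqref{bulk} is $O\bigl(Y^{2-p/2}(\gamma_+^{1-p}+\gamma_-^{1-p})\bigr)$.

In each case, letting $Y\to\infty$ gives the stated formula. Finally, by \eqref{eqcos} and \eqref{H} the central coefficients are $O(Y^{-1/2}\gamma_-^{-1})$, and those in the tails are $o(\gamma_-^{-1})$. The maxima over the edges are $\gamma_\pm^{-1}(\max|\Ai|+o(1))$. This proves the last assertion.
\end{proof}

\end{document}
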